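# Exactly solvable spin Sutherland models with boundary impurities of arbitrary spin and their related spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Haldane–Shastry chain of $B_N$ type is the first member of an infinite family of exactly solvable open chains with boundary impurities. Each end may carry a representation given by any rectangular Young diagram, so that for su(2) both end spins are arbitrary. The sites are the zeros of a Jacobi polynomial whose parameters are fixed by the two diagrams. We find the spectrum and all the degeneracies of the corresponding spin Sutherland model, and prove the freezing trick for it algebraically. This yields the chain's partition function in closed form, and the energy of every multiplet in terms of paths of Young diagrams. The $BC_N$, $B_N$ and $D_N$ chains are the cases with at most one box at each end. As an application, we show that the antiferromagnetic su(2) chain exhibits Kondo underscreening exactly at finite size.

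## 1. Introduction

The inverse-square models of Calogero and Sutherland [1] admit a solvable version for every root system [2]. Their lattice counterpart is the spin chain of Haldane and Shastry (HS) [3]. It arises from the spin Sutherland model at strong coupling, when the particles settle at their classical equilibrium positions. This mechanism, Polychronakos's freezing trick [4], expresses the partition function of the chain as a quotient of two dynamical partition functions.

Open HS chains were introduced in Ref. [5]. Their partition function was computed for the $BC_N$ root system in Ref. [6]. Basu-Mallick, Finkel and González-López then solved the $D_N$ [7] and $B_N$ [8] chains, and showed that neither is a limit of the $BC_N$ one. Later work has dealt with polarized spin reversal operators [9], su($m$)-invariant open chains [10], and the motifs and thermodynamics of the supersymmetric $BC_N$ chain [11]. In all these models every site carries the fundamental representation.

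The $B_N$ chain has one site lying exactly on a reflecting wall, and the $D_N$ chain has one on each wall. We shall prove that solvability survives when these sites carry higher representations, provided that the other sites are moved accordingly. The simplest instance is the su(2) chain

$$
\mathcal H_{s,s'}=\sum_{0\le i<j\le N+1}\big(\sin^{-2}\theta_{ij}^-+\sin^{-2}\theta_{ij}^+\big)\,\big(s_is_j-\mathbf s_i\cdot\mathbf s_j\big),\qquad \theta_{ij}^\pm=\theta_i\pm\theta_j. \tag{1}
$$

Here the end spins $s_0=s$ and $s_{N+1}=s'$ are arbitrary and sit at $\theta_0=0$ and $\theta_{N+1}=\pi/2$. The other $N$ spins equal $1/2$, and for them the numbers $\cos2\theta_i$ are the zeros of the Jacobi polynomial $P_N^{(2s,2s')}$. For su($m$), the end spins are replaced by rectangular Young diagrams, and the chain may also contain spin reversal operators. The known chains fit into this family as follows.

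| Left end | Right end | Chain |
|---|---|---|
| empty | empty | $BC_N$ [6, 10, 11] |
| empty | one box | $B_{N+1}$ [8] |
| one box | one box | $D_{N+2}$ [7] |
| empty or any rectangle | empty or any rectangle | this paper |

Our main results are the spectrum (25) of the dynamical model, the spectrum (29) of the chain, and the partition function (30). To our knowledge, they are new as soon as one diagram has more than one box.

Several earlier works are related to ours. Impurities of arbitrary spin are well known in short-range integrable chains [12], and Tu and Wu [13] constructed an inverse-square Kondo model with a spin-$1/2$ impurity. Boundary spins also occur in Calogero–Moser systems obtained by Hamiltonian reduction [14]. The closest work is that of Feigin, Vasilev and Vrabec [15], who obtain commuting matrix differential operators by restricting Dunkl operators to intersections of mirrors. Pinning several coordinates at a wall in their construction produces a boundary spin in a symmetric representation. Our dynamical Hamiltonian is therefore not new as a differential operator when there is a single one-row impurity.

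Rectangular diagrams also play a special role in Daugherty's two-boundary algebras [16] and among the rigid modules of Cherednik algebras of type $B$ [17]. We borrow two ideas of method: defining an invariant space by local conditions on the singular hyperplanes (cf. Ref. [18]), and obtaining states of a chain by evaluating polynomials at its sites [19].

In Section 2 we construct the models and relate them to the $B_N$ and $D_N$ chains. In Section 3 we triangularize the dynamical Hamiltonian and compute its degeneracies. Section 4 contains the solution of the chain and its application to the model (1).

## 2. Construction of the HS spin chains with boundary impurities

Let $V=\mathbb C^m$, and let $S$ be a Hermitian involution of $V$ whose eigenspaces $V_\pm$ have dimensions $m_\pm$. In Ref. [8], $S$ is the spin reversal operator multiplied by a sign $\epsilon'$, while $S=1$ gives su($m$)-invariant models. We write $S_i$ for $S$ acting on site $i$, $S_{ij}$ for the exchange of sites $i$ and $j$, and $\tilde S_{ij}=S_iS_jS_{ij}$. Site indices run from $1$ to $N$ unless otherwise stated.

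The symmetry group is $G=U(V_+)\times U(V_-)$. Its irreducible polynomial representations $V_\mu$ are labelled by pairs $\mu=(\mu^+,\mu^-)$ of Young diagrams with at most $m_\pm$ rows. The standard facts about them used below can be found in Ref. [20].

On a product of two representations we define $\Omega=\sum E^{pp'}\otimes E^{p'p}$, where the $E^{pp'}$ are the standard generators of $\mathrm{gl}(V_+)\oplus\mathrm{gl}(V_-)$. This operator is Hermitian and commutes with $G$. On a component $V_\mu$ of $V_\lambda\otimes V_{\lambda'}$ it takes the value

$$
\Omega=\kappa(\mu)-\kappa(\lambda)-\kappa(\lambda'), \tag{2}
$$

where $\kappa$ is the sum of the contents (column index minus row index) of all the boxes.

Fix a sign $\sigma=\pm1$ and put $\delta=(1-\sigma)/2$. The left impurity is the representation $W=V_\lambda$ of $U(V_+)$ given by a rectangle with $r$ rows and $c$ columns. The right impurity is the representation $W'=V_{\lambda'}$ of $U(V_\sigma)$ given by a rectangle with $r'$ rows and $c'$ columns. We set

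$$
\beta=r+c,\qquad \beta'=r'+c'. \tag{3}
$$

Either end may also be *empty*. For the left end this means that $W=\mathbb C$, $c=0$ and $r=\infty$, and that $\beta>0$ is a free parameter; likewise for the right end. The spin space is

$$
\Sigma=V^{\otimes N}\otimes W\otimes W'.
$$

Let $\Omega_{ij}$, $X_i$, $X_i'$ and $X_0$ denote $\Omega$ acting on the pairs of factors $(i,j)$, $(i,W)$, $(i,W')$ and $(W,W')$, respectively. In particular, $\Omega_{ij}=(S_{ij}+\tilde S_{ij})/2$. On a component $V_\tau$ of $W\otimes W'$, the operator $X_0$ equals

$$
\zeta(\tau)=\kappa(\tau)-\kappa(\lambda)-\kappa(\lambda').
$$

For $\sigma=-1$ there is only one component, and $\zeta=0$. For $\sigma=1$ the diagram $\tau=\tau^+$ has at most $c+c'$ columns and at most $R\equiv r+r'$ rows.

The sites will be coupled to the impurities through the operators

$$
B_i=\frac c2(1+S_i)-X_i,\qquad B_i'=\frac{c'}2(1+\sigma S_i)-X_i'. \tag{4}
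$$

A box added to the left rectangle has content $c$ or $-r$. By Eq. (2), these are the only eigenvalues of $X_i$ on $V_+\otimes W$, while $X_i$ vanishes on $V_-\otimes W$. Hence

$$
B_i\ge0,\qquad B_i^2=\beta B_i,\qquad B_iS_i=S_iB_i=B_i. \tag{5}
$$

We shall also need the relations

$$
[B_i,B_j-\Omega_{ij}]=0,\qquad [B_i,B_i'-X_0]=0,\qquad [B_i,B_j']=0\qquad(i\ne j). \tag{6}
$$

The last one is obvious. For the first two, note that $B_i$ commutes with every $S_k$ and with the total generators of the pair $(i,W)$. The operators $X_j+\Omega_{ij}$ and $X_i'+X_0$ involve this pair only through those generators. Equations (5) and (6) also hold with the two ends interchanged and $S$ replaced by $\sigma S$.

We now define the spin Sutherland model with impurities by

$$
\begin{aligned}
H={}&-\sum_i\partial_i^2+a\sum_{i\ne j}\Big[\frac{a-S_{ij}}{\sin^2x_{ij}^-}+\frac{a-\tilde S_{ij}}{\sin^2x_{ij}^+}\Big]\\
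&+\sum_i\Big[\frac{b(b-S_i)+4aB_i}{\sin^2x_i}+\frac{b'(b'-\sigma S_i)+4aB_i'}{\cos^2x_i}\Big]-4aX_0 ,
\end{aligned}\tag{7}
$$

where $x_{ij}^\pm=x_i\pm x_j$ and

$$
b=a\beta-\tfrac12,\qquad b'=a\beta'-\tfrac12 . \tag{8}
$$

We assume that $a>1/2$ and $b,b'\ge0$. The Hilbert space is $L^2(A)\otimes\Sigma$, with $A=\{0<x_1<\dots<x_N<\pi/2\}$. The domain of $H$ is specified in Section 3.

Let $H_{\rm sc}$ be the scalar $BC_N$ Hamiltonian, obtained from Eq. (7) by taking $m=1$, $S=\sigma=1$ and no impurities, with the same $a,b,b'$. Up to terms independent of $a$, the difference $H-H_{\rm sc}$ equals $4a\,h(\mathbf x)$, where

$$
h(\mathbf x)=\frac12\sum_{i<j}\Big[\frac{1-S_{ij}}{\sin^2x_{ij}^-}+\frac{1-\tilde S_{ij}}{\sin^2x_{ij}^+}\Big]
+\sum_i\Big[\frac{\frac\beta4(1-S_i)+B_i}{\sin^2x_i}+\frac{\frac{\beta'}4(1-\sigma S_i)+B_i'}{\cos^2x_i}\Big]-X_0 . \tag{9}
$$

Let $\boldsymbol\theta\in A$ be the point for which the $\cos2\theta_i$ are the zeros of $P_N^{(\beta-1,\beta'-1)}$. Stieltjes's relations for these zeros [21] state that the functions

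$$
\xi_i(\mathbf x)=-\frac12\Big[\sum_{j\ne i}\big(\cot x_{ij}^-+\cot x_{ij}^+\big)+\beta\cot x_i-\beta'\tan x_i\Big] \tag{10}
$$

all vanish at $\boldsymbol\theta$. The HS chain with impurities is defined as

$$
\mathcal H=h(\boldsymbol\theta). \tag{11}
$$

Let us identify the $B$-type chain of Ref. [8] within this family. With $N+1$ sites, its ferromagnetic Hamiltonian is

$$
\mathcal H^{(\mathrm B)}=\frac12\sum_{1\le i<j\le N+1}\Big[\frac{1-S_{ij}}{\sin^2\theta_{ij}^-}+\frac{1-\tilde S_{ij}}{\sin^2\theta_{ij}^+}\Big]+\frac\beta4\sum_{i=1}^{N+1}\frac{1-S_i}{\sin^2\theta_i}.
$$

Here $\theta_{N+1}=\pi/2$, and the other sites are given by the zeros of $P_N^{(\beta-1,1)}$. The pair $(i,N+1)$ contributes $(1-\Omega_{i,N+1})/\cos^2\theta_i$, so that $S_{N+1}$ is conserved. In the sector $S_{N+1}=\sigma$ the last site is an impurity $W'=V_\sigma$, with $r'=c'=1$ and $\beta'=2$. For these values $\frac{\beta'}4(1-\sigma S_i)+B_i'=1-X_i'$. Therefore, with the left end empty,

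$$
\mathcal H^{(\mathrm B)}\big|_{S_{N+1}=\sigma}=\mathcal H+\frac{\beta\delta}2 . \tag{12}
$$

The same computation applies at both ends of the $D_{N+2}$ chain. After replacing $S$ by $-S$ if necessary, each of its four sectors is $\mathcal H+1$ with one box at each end. The antiferromagnetic versions of these chains follow by changing the signs of $S$ and of the Hamiltonian and adding a constant.

Finally, take $m=2$, $S=\sigma=1$, $r=r'=1$, $c=2s$ and $c'=2s'$. Then $B_i=s-2\,\mathbf s_0\cdot\mathbf s_i$ and $X_0=2ss'+2\,\mathbf s_0\cdot\mathbf s_{N+1}$, so that $\mathcal H+4ss'$ is the chain (1).

## 3. Spectrum of the spin Sutherland model with impurities

The function

$$
\rho=\prod_{i<j}|\sin x_{ij}^-\sin x_{ij}^+|^a\prod_i|\sin x_i|^b|\cos x_i|^{b'}
$$

satisfies $H_{\rm sc}\rho=E_0\rho$, with $E_0=\sum_k\big(b+b'+2a(N-k)\big)^2$ [2, 6]. Consequently

$$
L\equiv\rho^{-1}(H-E_0)\rho=\sum_iL_i+2a\sum_{i<j}L_{ij}-4aX_0, \tag{13}
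$$

where

$$
\begin{aligned}
L_i&=-\partial_i^2-2(b\cot x_i-b'\tan x_i)\partial_i+\frac{b(1-S_i)+4aB_i}{\sin^2x_i}+\frac{b'(1-\sigma S_i)+4aB_i'}{\cos^2x_i},\\
L_{ij}&=-\cot x_{ij}^-\,(\partial_i-\partial_j)-\cot x_{ij}^+\,(\partial_i+\partial_j)+\frac{1-S_{ij}}{\sin^2x_{ij}^-}+\frac{1-\tilde S_{ij}}{\sin^2x_{ij}^+}.
\end{aligned}
$$

Let $K_{ij}$ exchange $x_i$ and $x_j$, and let $K_i$ reverse the sign of $x_i$. We denote by $\mathcal M$ the space of $\Sigma$-valued trigonometric polynomials $f$ that obey the symmetry conditions

$$
K_{ij}f=S_{ij}f,\qquad K_if=S_if,\qquad f(\mathbf x+\pi\mathbf e_i)=\sigma f(\mathbf x) \tag{14}
$$

and the wall conditions

$$
B_if\big|_{x_i=0}=0,\qquad B_i'f\big|_{x_i=\pi/2}=0. \tag{15}
$$

This space is a $G$-module and does not depend on $a$. The conditions (15) have no analog in Refs. [6–8].

### 3.1. Invariance of $\mathcal M$

We first prove that $L\mathcal M\subset\mathcal M$. Let $f\in\mathcal M$. The function $Lf$ satisfies Eq. (14), because $L$ commutes with $K_{ij}S_{ij}$, with $K_iS_i$ and with the shifts by $\pi$. It is rational in the variables $z_j=e^{\mathrm ix_j}$. It is therefore a trigonometric polynomial if it has no pole on the hyperplanes $y=0$, where $y=x_{ij}^\pm-k\pi$ or $y=x_i-k\pi/2$ with $k\in\mathbb Z$.

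By Eq. (14), the reflection in such a hyperplane acts on $f$ as a matrix $P$, equal to $S_{ij}$, $\tilde S_{ij}$, $S_i$ or $\sigma S_i$. Apart from the impurity terms, the part of $L$ that is singular there is a multiple of

$$
-2\cot y\,\partial_y+(1-P)\sin^{-2}y,
$$

with $\partial_y$ taken along the normal. This expression is regular on the component of $f$ with $P=1$, which is even in $y$. On the component with $P=-1$, which is odd, the two simple poles cancel. As to the impurity terms, $B_if$ is even in $x_i$ by Eq. (5) and vanishes at $x_i=0$. Hence $B_if/\sin^2x_i$ is regular, and so is $B_i'f/\cos^2x_i$.

It remains to check Eq. (15) for $Lf$. Put $f_0=f|_{x_1=0}$, so that $B_1f_0=0$, and write $B_1f=f_2x_1^2+O(x_1^4)$. At $x_1=0$, for $j,k>1$ and generic $x_2,\dots,x_N$, we have

$$
\begin{aligned}
B_1L_1f&=(4a\beta-4b-2)f_2+4aB_1B_1'f_0, &\qquad B_1L_jf&=4a\sin^{-2}x_j\,B_1B_jf_0,\\
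B_1L_{1j}f&=-2\sin^{-2}x_j\,B_1\Omega_{1j}f_0, & B_1L_{jk}f&=0 .
\end{aligned}
$$

The first of these identities uses $B_1^2=\beta B_1$. Adding them gives

$$
B_1Lf\big|_{x_1=0}=(4a\beta-4b-2)f_2+4aB_1\Big[B_1'-X_0+\sum_{j>1}\frac{B_j-\Omega_{1j}}{\sin^2x_j}\Big]f_0 . \tag{16}
$$

The first term vanishes by Eq. (8). It is this step that requires the rectangular shape and the value (3) of $\beta$. The second term vanishes because, by Eq. (6), $B_1$ commutes with the bracket.

The other values of $i$ follow by permutation symmetry. The substitution $x_i\mapsto\pi/2-x_i$, $S\mapsto\sigma S$ interchanges the two ends, and so gives the condition at the right wall. Thus $L\mathcal M\subset\mathcal M$.

### 3.2. Triangularization of $H$

Order the exponents $\boldsymbol\nu\in\mathbb Z^N$ of the monomials $e^{\mathrm i\boldsymbol\nu\cdot\mathbf x}$ lexicographically. By Eq. (14), the largest exponent of a nonzero $f\in\mathcal M$ has the form

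$$
\nu_k=2n_k+\delta,\qquad n_1\ge\dots\ge n_N\ge0,\qquad n_k\in\mathbb Z .
$$

Let $\mathcal M_{\mathbf n}$ be the finite-dimensional space of those $f\in\mathcal M$ having no exponent larger than this $\boldsymbol\nu$. Let $\Sigma_{\mathbf n}\subset\Sigma$ be the space of their coefficients of $e^{\mathrm i\boldsymbol\nu\cdot\mathbf x}$. Each $\mathbf n$ has finitely many predecessors, so the $\mathcal M_{\mathbf n}$ form an increasing sequence of $G$-modules with successive quotients $\Sigma_{\mathbf n}$.

Now expand the coefficients of $L$ in the region $|z_1|>\dots>|z_N|>1$. Up to monomials with lexicographically negative exponent, the functions $\cot x_{ij}^\pm$ (with $i<j$), $\cot x_i$ and $-\tan x_i$ are equal to $\mathrm i$, and all the inverse squares vanish. Hence $L$ preserves $\mathcal M_{\mathbf n}$, and induces on $\Sigma_{\mathbf n}$ the operator

$$
\sum_k\big(2n_k+\delta+b+b'+2a(N-k)\big)^2-E_0-4aX_0 . \tag{17}
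$$

The operator $H$ is symmetric on $\rho\mathcal M$. Indeed, $L$ is the sum of $-\rho^{-2}\nabla\cdot\rho^2\nabla$ and a Hermitian potential. By Eq. (14), scalar products can be computed on the whole torus, where integration by parts produces no boundary terms.

Moreover, $\rho\mathcal M$ is dense. The trigonometric polynomials satisfying Eq. (14) are dense in $L^2(A)\otimes\Sigma$, and their products with $\prod_i\sin^22x_i$ belong to $\mathcal M$. Multiplication by the bounded positive function $\rho\prod_i\sin^22x_i$ preserves density.

It follows that $\rho\mathcal M$ contains a complete orthonormal set of eigenfunctions. Hence $H$ is essentially self-adjoint on this space, and we take its closure as the Hamiltonian. The spectrum of $H-E_0$, with multiplicities, is the union of the spectra of the operators (17).

### 3.3. The leading coefficients

To find the degeneracies we must determine $\Sigma_{\mathbf n}$. Define subspaces $\Gamma_n$ of the one-particle space $V\otimes W\otimes W'$ by

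$$
\begin{aligned}
\sigma=1:&\qquad\Gamma_0=(V_+\otimes W\otimes W')\cap\ker B\cap\ker B',\qquad \Gamma_1=\ker B+\ker B',\\
\sigma=-1:&\qquad\Gamma_0=\ker B\cap\ker B',
\end{aligned}
$$

and let $\Gamma_n$ be the whole space for $n\ge2-\delta$. We shall prove the key formula

$$
\Sigma_{\mathbf n}=\big\{v\in V^{\otimes(N-1)}\otimes\Gamma_{n_N}\ :\ S_{ij}v=v\ \text{ whenever } n_i=n_j\big\}. \tag{18}
$$

**Necessity of the conditions.** Take first $N=1$. The case $\sigma=1$, $n=0$ is immediate. For $\sigma=1$ and $n=1$ we have

$$
f=v\cos^2x+v'\sin^2x+v''\sin2x,
$$

with $Bv=B'v'=0$ and $Sv''=-v''$. Since $Bv''=0$, the leading coefficient lies in $\Gamma_1$. For $\sigma=-1$ and $n=0$ we have $f=v\cos x+v'\sin x$, with $Sv=v$ and $Sv'=-v'$. Then $Bv=B'v'=0$ by Eq. (15), and $Bv'=B'v=0$ by Eq. (5), so the leading coefficient lies in $\Gamma_0$.

For general $N$, apply this to the coefficient of $z_1^{\nu_1}\cdots z_{N-1}^{\nu_{N-1}}$ in $f$, regarded as a function of $x_N$. The conditions $S_{ij}v=v$ follow from Eq. (14).

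**Sufficiency: a reduction.** We must realize every $v$ in the right-hand side of Eq. (18) as a leading coefficient. The solutions of Eq. (14) are spanned by the symmetrized tensor products of the one-particle functions

$$
y_n(e)=e^{\mathrm i(2n+\delta)x}\,e+e^{-\mathrm i(2n+\delta)x}\,Se,\qquad n\ge0,\quad e\in V,
$$

with coefficients in $W\otimes W'$. Taking the symmetrized product with a function $\varphi=y_n(e)+(\text{lower terms})$ multiplies the leading term by $y_n(e)$. If $\varphi(0)=\varphi(\pi/2)=0$, this operation also preserves Eq. (15). Such a $\varphi$ exists for every $e$ when $n\ge2-\delta$. Indeed, writing $y=y_n(e)$, we can take

$$
\varphi(x)=y(x)-y(0)\cos^{2-\delta}x-y(\pi/2)\sin^{2-\delta}x .
$$

It is thus enough to treat the multiindices with all $n_i<2-\delta$.

If $\sigma=-1$, this leaves only $\mathbf n=0$. Then $v$ is symmetric and is annihilated by every $B_i$ and $B_i'$. The function $\prod_i(z_i+z_i^{-1}S_i)\,v$ belongs to $\mathcal M$ and has leading coefficient $v$.

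If $\sigma=1$, we are left with $\mathbf n=(1^k,0^l)$, where $k+l=N$. For $e\in V_-$, the function $y_1(e)=2\mathrm i\,e\sin2x$ already vanishes at both walls. Since $\Gamma_0$ and $\Gamma_1$ are invariant under $S$, we can decompose $v$ according to the eigenvalues of the $S_i$ and remove the $V_-$ factors as before. We may therefore assume that $V=V_+$.

In this case we use the product states

$$
\bigotimes_{i=1}^N\big(e\cos^2x_i+e'\sin^2x_i\big)\otimes w\otimes w', \tag{19}
$$

which belong to $\mathcal M$ whenever $B(e\otimes w)=0$ and $B'(e'\otimes w')=0$. We say that $w$ has *weight $c$ along* a unit vector $e$ if the generator $ee^\dagger$ acts on $w$ with eigenvalue $c$. The expectation value of $B\ge0$ in $e\otimes w$ then vanishes, and so $B(e\otimes w)=0$.

**The case $l\ge1$.** The right-hand side of Eq. (18) is $\mathrm{Sym}^kV\otimes C_l$, where $C_l$ is the subspace of $\mathrm{Sym}^lV\otimes W\otimes W'$ on which $X_i=c$ and $X_i'=c'$ for all $i$. By Eq. (2), on a component $V_\mu$ of $\mathrm{Sym}^lV\otimes V_\tau$ we have

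$$
\sum_i(X_i+X_i')=\kappa(\mu)-\kappa(\tau)-\binom l2\le l\tau_1\le l(c+c'). \tag{20}
$$

Equality holds only if $\tau_1=c+c'$ and all $l$ boxes are added to the first row, which we write as $\mu=\tau+(l)$.

The highest weight vector of such a component is $e_1^{\otimes l}\otimes v_\tau$, where $e_1$ is the first basis vector and $v_\tau$ is the highest weight vector of $V_\tau$. The weights of $W$ and $W'$ along $e_1$ do not exceed $c$ and $c'$. Hence $v_\tau$ is a sum of products $w\otimes w'$ with weights exactly $c$ and $c'$ along $e_1$. Conversely, $e^{\otimes l}\otimes w\otimes w'$ lies in $C_l$ whenever $w$ and $w'$ have these weights along $e$. The span of all such vectors is $G$-invariant, so it coincides with

$$
C_l=\bigoplus_{\tau:\ \tau_1=c+c'}V_{\tau+(l)} . \tag{21}
$$

Given one of these vectors and any $g\in V$, put $\gamma_t=1+t\,ge^\dagger$. Since $B'$ commutes with $GL(V)$, we may use the pair $(\gamma_te,\gamma_tw')$ at the right wall in Eq. (19). Thus, for small $t$,

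$$
\bigotimes_{i=1}^N\big(e+t\,g\sin^2x_i\big)\otimes w\otimes\gamma_tw'\in\mathcal M .
$$

The coefficient of $t^k$ also belongs to $\mathcal M$. Each of its terms contains at most $k$ factors $g\sin^2x_i$, so it lies in $\mathcal M_{\mathbf n}$. Its leading coefficient is $(-1/4)^k\,g^{\otimes k}\otimes e^{\otimes l}\otimes w\otimes w'$. These vectors span $\mathrm{Sym}^kV\otimes C_l$, as required.

**The case $l=0$.** We show that both sides of Eq. (18) are equal to

$$
\text{the sum of the components of }\ \mathrm{Sym}^NV\otimes W\otimes W'\ \text{ with at most } R \text{ rows}. \tag{22}
$$

For an $r$-dimensional subspace $Y\subset V$ with basis $v_1,\dots,v_r$, let $w_Y=(v_1\wedge\dots\wedge v_r)^{\otimes c}\in W$. These vectors span $W$, and $w_Y$ has weight $c$ along every unit vector of $Y$. For an empty end we take $Y=V$ and $w_Y=1$. Define $w'_{Y'}$ in the same way.

Choosing $e\in Y$ and $e'\in Y'$ in Eq. (19) shows that $\Sigma_{\mathbf n}$ contains $g^{\otimes N}\otimes w_Y\otimes w'_{Y'}$ for every $g=e-e'$ in $Y+Y'$. If an end is empty, these vectors span $\mathrm{Sym}^NV\otimes W\otimes W'$ and there is nothing more to prove.

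Otherwise, let $U\subset V$ be spanned by the first $\min(R,\dim V)$ basis vectors. Generic subspaces $Y,Y'\subset U$ satisfy $Y+Y'=U$. By continuity, $\Sigma_{\mathbf n}$ contains the above vectors for all $g\in U$ and all $Y,Y'\subset U$. They span all the weight spaces whose weight is supported on $U$. In particular, $\Sigma_{\mathbf n}$ contains every highest weight vector with at most $R$ rows, and hence the whole space (22).

We must still show that the right-hand side of Eq. (18) has no component with more than $R$ rows. This is true of $\Gamma_1$. Indeed, such a component of $V\otimes W\otimes W'$ arises by adding a box of content $-R$ to some $\tau$. On it $X+X'=-r-r'$, which forces $X=-r$ and $X'=-r'$, so it is orthogonal to $\ker B+\ker B'$.

Now embed $W\otimes W'$ in a tensor power of $V$. By Schur–Weyl duality, a submodule of a tensor power has no component with more than $R$ rows if and only if every antisymmetrization over $R+1$ factors annihilates it. Let $v\in V^{\otimes(N-1)}\otimes\Gamma_1$ be symmetric in the $N$ sites. An antisymmetrization involving two sites annihilates $v$ by symmetry. If it involves at most one site, we may take that site to be the $N$-th, and it annihilates $v$ because it annihilates $\Gamma_1$. This completes the proof of Eqs. (22) and (18).

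### 3.4. Energies and degeneracies

Divide $\mathbf n$ into blocks of equal entries, and tensor the corresponding symmetric powers of $V$ onto $V_\tau$, starting with the last block. By Pieri's rule, each block adds to the pair of diagrams a horizontal strip, that is, a set of boxes with no two in the same column. By Eq. (18), only the first strip is restricted. Writing $j^\pm$ for the $j$-th row of the diagram labelled $\pm$, the restrictions are as follows.

(i) If $\sigma=1$ and $n_N=0$, then $\tau_1=c+c'$ and the strip lies in row $1^+$, by Eq. (21).

(ii) If $\sigma=1$ and $n_N=1$, the strip avoids row $(R+1)^+$, by Eq. (22).

(iii) If $\sigma=-1$ and $n_N=0$, the strip lies in rows $1^+$ and $1^-$. This follows by applying Eq. (21) separately to the sites in $V_+$, with the impurity $W$ alone, and to those in $V_-$, with $W'$ alone.

These rules can be stated in one formula. A *path* $T$ consists of a component $V_\tau$ of $W\otimes W'$, followed by the addition of $N$ boxes, one at a time, in rows $\alpha_N,\alpha_{N-1},\dots,\alpha_1$. Each step must produce a pair of Young diagrams with at most $m_\pm$ rows. We call the final pair $\mu(T)$, and we order the rows by

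$$
1^+<1^-<2^-<3^-<\cdots<2^+<3^+<\cdots .
$$

The *motif* $(d_1,\dots,d_N)$ of $T$ is defined for $i<N$ by

$$
d_i=\begin{cases}1,&\alpha_i>\alpha_{i+1},\\0,&\text{otherwise},\end{cases} \tag{23}
$$

and its last entry is

$$
d_N=\begin{cases}
0,&\sigma=1,\ \ \tau_1=c+c',\ \ \alpha_N=1^+,\\
0,&\sigma=-1,\ \ \alpha_N\in\{1^+,1^-\},\\
2,&\sigma=1,\ \ \alpha_N=(r+r'+1)^+,\\
1,&\text{in all other cases}.
\end{cases} \tag{24}
$$

Boxes added in nonincreasing order of their rows form a horizontal strip, and every horizontal strip is obtained in this way exactly once. The row $\alpha_N$ is then the largest row of the first strip. With the order chosen above, conditions (i)–(iii) therefore say precisely that $n_N\ge d_N$.

Setting $n_{N+1}=0$, we conclude that $\Sigma_{\mathbf n}$ is the direct sum of one copy of $V_{\mu(T)}$ for each path with $d_i\le n_i-n_{i+1}$ for all $i$. On this copy $X_0=\zeta(\tau)$. By Eq. (17), **the spectrum of $H$ consists of one multiplet $V_{\mu(T)}$ of energy**

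$$
E_{T,\mathbf n}=\sum_k\big(2n_k+\delta+b+b'+2a(N-k)\big)^2-4a\,\zeta(\tau) \tag{25}
$$

**for each path $T$ and each $\mathbf n\in\mathbb Z^N$ such that $n_i-n_{i+1}\ge d_i(T)$ for $1\le i\le N$.**

When both ends are empty and $b'=0$, the two values of $\sigma$ give the two sectors $\delta=0,1$ of the $B_N$ spin Sutherland model of Ref. [8].

## 4. Partition function of the HS spin chains with impurities

### 4.1. An algebraic proof of the freezing trick

For fixed $\beta$ and $\beta'$, the operator $L$ is an affine function of $a$. The coefficient of $4a$ is the first-order operator

$$
\mathcal D=\sum_i\xi_i(\mathbf x)\,\partial_i+h(\mathbf x).
$$

Since $\mathcal M_{\mathbf n}$ does not depend on $a$, it is invariant under $\mathcal D$. By Eq. (17), $\mathcal D$ induces on $\Sigma_{\mathbf n}$ the operator $\varepsilon_{\mathbf n}-X_0$, where

$$
\varepsilon_{\mathbf n}=\sum_{j=1}^N(n_j-n_{j+1})\,\mathcal E(j)+\frac\delta2\,\mathcal E(N),\qquad \mathcal E(j)=j\,(2N+\beta+\beta'-1-j). \tag{26}
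$$

Note that $0<\mathcal E(1)<\dots<\mathcal E(N)$. In particular, $\mathcal M$ is a direct sum of finite-dimensional generalized eigenspaces $\mathcal M(E)$ of $\mathcal D$. We shall prove that, for $\gamma\in G$ and $0<q<1$,

$$
\operatorname{tr}_\Sigma\big(\gamma\,q^{\mathcal H}\big)=\prod_{j=1}^N\big(1-q^{\mathcal E(j)}\big)\sum_{\mathbf n}q^{\varepsilon_{\mathbf n}}\operatorname{tr}_{\Sigma_{\mathbf n}}\big(\gamma\,q^{-X_0}\big). \tag{27}
$$

Consider first the scalar model with the same $\beta$ and $\beta'$, for which $\mathcal D=\sum_i\xi_i\partial_i$. This operator is triangular on the elementary symmetric polynomials in the $\cos2x_i$, with distinct eigenvalues $0,\mathcal E(1),\dots,\mathcal E(N)$. It thus has eigenfunctions $u_1,\dots,u_N$, where $u_j$ has eigenvalue $\mathcal E(j)$ and differs from the $j$-th elementary polynomial by a linear combination of the lower ones.

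The $u_j$ vanish at $\boldsymbol\theta$, since the $\xi_i$ do. They are local coordinates there, because the $\cos2\theta_i$ are distinct and $\sin2\theta_i\ne0$. In these coordinates

$$
\mathcal D=\sum_j\mathcal E(j)\,u_j\frac{\partial}{\partial u_j}+\mathcal H+O(\mathbf u), \tag{28}
$$

where the last term is a multiplication operator. Moreover, multiplication by $u_j$ maps $\mathcal M(E)$ into $\mathcal M(E+\mathcal E(j))$.

Next, the evaluation $f\mapsto f(\boldsymbol\theta)$ maps $\mathcal M$ onto $\Sigma$. Indeed, a one-particle solution of Eq. (14) can take any prescribed value at $\theta_i$. Multiplying it by a polynomial in $\cos2x$, we can make it vanish at $0$, at $\pi/2$ and at all the other sites. Symmetrized products of such functions evaluate to arbitrary product states.

Since $(\mathcal Df)(\boldsymbol\theta)=\mathcal Hf(\boldsymbol\theta)$, evaluation maps each $\mathcal M(E)$ onto $\ker(\mathcal H-E)$. Choose a $G$-equivariant right inverse on each of these eigenspaces. A basis of eigenvectors $v_p$ of $\mathcal H$, with energies $E_p$, then lifts to functions $f_p\in\mathcal M(E_p)$.

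We claim that the products $\mathbf u^{\mathbf l}f_p$, with $\mathbf l\in\mathbb Z_{\ge0}^N$, form a basis of $\mathcal M$. They are linearly independent, because the vectors $f_p(\mathbf x)$ are a basis of $\Sigma$ for $\mathbf x$ near $\boldsymbol\theta$.

To see that they span, let $0\ne f\in\mathcal M(E)$. By Eq. (28), the lowest-order term of its Taylor series in $\mathbf u$ is a combination of monomials $\mathbf u^{\mathbf l}v_p$ with

$$
\sum_jl_j\,\mathcal E(j)+E_p=E .
$$

In particular, the order of vanishing of $f$ at $\boldsymbol\theta$ is bounded in terms of $E$. Subtracting the same combination of the $\mathbf u^{\mathbf l}f_p$ gives an element of $\mathcal M(E)$ that vanishes to higher order. After finitely many steps we reach zero, which proves the claim.

Computing $\sum_Eq^E\operatorname{tr}_{\mathcal M(E)}\gamma$ once in this basis, and once from the quotients $\Sigma_{\mathbf n}$, gives Eq. (27).

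### 4.2. Spectrum and partition function

Insert into Eq. (27) the decomposition of $\Sigma_{\mathbf n}$ found in Section 3.4. For a fixed path, the differences $n_j-n_{j+1}$ range independently over the integers $\ge d_j$. The resulting geometric series cancel the product in Eq. (27). Hence **the spectrum of the chain (11) consists of exactly one multiplet $V_{\mu(T)}$ for each path $T$, with energy**

$$
\boxed{\ \mathcal E_T=\sum_{j=1}^Nd_j(T)\,\mathcal E(j)+\frac\delta2\,\mathcal E(N)-\zeta(\tau).\ } \tag{29}
$$

The partition function $\mathcal Z=\operatorname{tr}q^{\mathcal H}$ can also be written in the form used in Refs. [6–8]. Define

$$
Q=q^{\mathcal E(N)},\qquad D_k=\binom{m+k-1}{k},\qquad \omega_n(k)=\sum_\tau q^{-\zeta(\tau)}\sum_\mu\dim V_\mu .
$$

In the last sum, $\mu$ is obtained from $\tau$ by adding a horizontal strip of $k$ boxes allowed by (i)–(iii) for $n_N=n$. Thus $\omega_n=\omega_2$ for all $n\ge2$.

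Group the multiindices in Eq. (27) by their block lengths $\mathbf k=(k_1,\dots,k_p)$. These range over the set $\mathcal P_N$ of compositions of $N$, and we denote their partial sums by $N_i$. Summing over the gaps between blocks and over $n_N$, we obtain

$$
\begin{aligned}
\mathcal Z=Q^{\delta/2}\sum_{\mathbf k\in\mathcal P_N}\ &\prod_{i=1}^{p-1}D_{k_i}\,q^{\mathcal E(N_i)}\prod_{j\notin\{N_1,\dots,N_p\}}\big(1-q^{\mathcal E(j)}\big)\\
&\times\Big[(1-Q)\big(\omega_0(k_p)+Q\,\omega_1(k_p)\big)+Q^2\,\omega_2(k_p)\Big].
\end{aligned}\tag{30}
$$

Let us recover the partition function of Ref. [8]. Take the left end empty and one box at the right end, and put $D_k^+=\binom{m_++k-1}{k}$. Then $\omega_1(k)=\omega_2(k)=m_\sigma D_k$. Moreover, $\omega_0(k)$ equals $D_{k+1}^+$ for $\sigma=1$ and $D_{k+1}-D_{k+1}^+$ for $\sigma=-1$. When the two sectors are added with the shift (12), the bracket in Eq. (30), together with its prefactor, becomes

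$$
(1-Q)F_{k_p+1}+Q\,D_{k_p}F_1,\qquad F_k=yD_k+(1-y)D_k^+,\qquad y=q^{(N+1)(N+\beta)/2}.
$$

This is the formula of Ref. [8] for $N+1$ sites. The two terms collect the compositions of $N+1$ whose last part is greater than one and equal to one, respectively.

Equations (25) and (29) extend to graded spins. Realize $W$ and $W'$ by Young symmetrizers on $rc$ and $r'c'$ auxiliary sites. The operators $X_i$, $X_i'$ and $X_0$ then become sums of operators $\Omega_{jk}$. All the matrices in Eqs. (7), (9), (14) and (15) thus belong to the group algebra of a hyperoctahedral group.

By Schur–Weyl duality and its graded version [22], their action on the multiplicity space of $V_\mu$ depends on $\mu$ but not on $V$. It can therefore be computed with ungraded $V_\pm$ of large dimension. Hence Eqs. (25) and (29) hold for graded $V_\pm$, with the bound on the number of rows replaced by the hook condition of Ref. [22]. A purely odd $V$ gives the models with $\epsilon=-1$ in the notation of Ref. [8].

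### 4.3. The su(2) chain and Kondo underscreening

Consider the chain (1) with $s,s'\ge1/2$. A path is now a sequence of nonnegative spins

$$
j_{N+1}=J,\ j_N,\ \dots,\ j_1,\qquad j_i=j_{i+1}\pm\tfrac12,\qquad J\in\{|s-s'|,\dots,s+s'\},
$$

and it labels a multiplet of total spin $j_1$. For $i<N$ we have $d_i=1$ exactly when the path has a peak at $j_{i+1}$. The last entry is $d_N=0$ if $j_N=s+s'+\frac12$, and $d_N=1$ otherwise. By Eq. (29), the energy is the integer

$$
(s+s')(s+s'+1)-J(J+1)+\sum_{i=1}^Nd_i\;i\,(2N+2s+2s'+1-i). \tag{31}
$$

The number $J$ is only a label, since $(\mathbf s_0+\mathbf s_{N+1})^2$ does not in general commute with the Hamiltonian.

As an example, take $N=2$ and $s=s'=1$, so that $\cos2\theta_{1,2}=\pm1/\sqrt7$. There are two singlets, in which the end spins are coupled to spin $0$ and to spin $1$. In this basis the Hamiltonian (1) is

$$
\frac13\begin{pmatrix}70&4\sqrt{14}\\4\sqrt{14}&68\end{pmatrix},
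$$

with eigenvalues $28$ and $18$. These are the values of Eq. (31) for the paths $(0,\frac12,0)$ and $(1,\frac12,0)$.

Finally, consider the antiferromagnet $-\mathcal H_{s,s'}$ with $N$ even. Two peaks cannot be adjacent, and $\mathcal E$ is increasing. Hence $\sum_{i<N}d_i\mathcal E(i)$ is largest when $d_1=d_3=\dots=d_{N-1}=1$, which happens only for the zigzag paths $(J,J+\frac12,J,\dots,J)$. Any other path has at most $N/2-1$ peaks, and its $k$-th largest index $i<N$ with $d_i=1$ is at most $N+1-2k$. Its sum is therefore smaller by at least $\mathcal E(1)$. Among the zigzag paths, $d_N=1$ holds exactly when $J\le s+s'-1$.

It follows that the ground level is a single multiplet of spin $J_0=|s-s'|$. It belongs to a tower of multiplets of total spin $J$, with excitation energies

$$
J(J+1)-J_0(J_0+1),\qquad J=J_0,\dots,s+s'-1. \tag{32}
$$

Every other state lies at least $\mathcal E(1)=2(N+s+s')$ above the ground level. The $4ss'$ states in Eq. (32) reproduce, up to a constant, the spectrum of $2\,\mathbf S_L\cdot\mathbf S_R$ for two spins $s-\frac12$ and $s'-\frac12$. Each impurity thus loses exactly half a unit of spin to the chain, and the Heisenberg coupling between the two residual spins is exact for every even $N$.

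We have not constructed the conserved charges of these chains, and we make no claim about non-rectangular impurities, for which the quadratic relation in Eq. (5) fails in general.
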